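\documentclass[prl,reprint,nofootinbib,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Sharp Area Law for Subregions of Holographic Screens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holographic screen is a hypersurface of arbitrary signature swept out by closed marginally trapped or marginally anti-trapped leaves. Sanches and Weinberg showed that every subregion of a leaf has monotonic area along the screen, assuming global hyperbolicity and the four regularity conditions of Bousso and Engelhardt. One of these conditions fails on every screen with spherical leaves in a four-dimensional vacuum spacetime. We remove global hyperbolicity and three of the conditions, and we weaken the remaining one until it is necessary and sufficient. Given the null curvature condition, an exception requires an open region of spacetime foliated by non-expanding horizons. In four-dimensional vacuum, with any cosmological constant, we exclude this possibility too unless the leaves have zero Euler characteristic. Explicit screens show that neither remaining hypothesis can be dropped, even for the total area.
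\end{abstract}

\maketitle

\subsection{Introduction}

The link between area and entropy began with Hawking's theorem that event horizons do not shrink \cite{Hawking,Bekenstein}. Holographic screens \cite{Bousso} carry this link to surfaces that can be located without knowing the distant future, and that occur in cosmology as well as in gravitational collapse. Bousso and Engelhardt \cite{BE1,BE2} proved that the leaves of a screen have monotonic area. Sanches and Weinberg \cite{SW} proved the same for each subregion of a leaf, which suggests a local second law.

Both results rest on technical assumptions, and Ref.~\cite{BE2} leaves open whether any of them can be relaxed. The assumptions are more restrictive than they appear. They rule out every period of equilibrium. They also rule out every four-dimensional vacuum screen with spherical leaves, and hence black holes that grow by absorbing gravitational waves.

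Here we determine when the area law for subregions holds. We first show that the direction of area growth is conserved along a screen, unless part of the spacetime is foliated by non-expanding horizons. This gives a necessary and sufficient condition for the area law. We then show that the exceptional case is almost entirely absent in vacuum.

\subsubsection{Screens, Regularity, and the Sharp Area Law}

We work in a smooth time-oriented spacetime of dimension $D\geq3$ that obeys the null curvature condition: $R_{\mu\nu}n^\mu n^\nu\geq0$ for all null $n$. No causality condition is imposed.

Let $\Sigma$ be a closed connected $(D-2)$-manifold, $I$ an open interval, and $H$ a smooth immersion of $I\times\Sigma$ whose \textit{leaves} $\sigma_r=\{r\}\times\Sigma$ are spacelike. Let $k$ and $l$ be smooth future-directed null normals to the leaves, with $k\cdot l=-1$ and expansions $\theta^k$ and $\theta^l$. We call $H$ a \textit{screen} if $\theta^k=0$ and $\theta^l\neq0$ everywhere. It is a past screen if $\theta^l>0$ and a future screen if $\theta^l<0$.

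The \textit{fibration} of $H$ is the flow of the vector field
\begin{equation}
h=\alpha l+\beta k
\end{equation}
that is tangent to $H$, normal to the leaves, and satisfies $dr(h)=1$. The functions $\alpha$ and $\beta$ have no common zero. The screen is spacelike where $\alpha\beta<0$ and timelike where $\alpha\beta>0$. A \textit{region} is a nonempty open subset of a leaf. If a region $A_r\subset\sigma_r$ is carried along the fibration, its area obeys the first variation formula \cite{SW}
\begin{equation}
\label{rate}
\frac{d}{dr}\norm{A_r}=\int_{A_r}\alpha\,\theta^l .
\end{equation}
We say that $H$ obeys the \textit{subregion area law} if, for one of the two orientations of $r$, every $\norm{A_r}$ is nondecreasing. By equation \ref{rate}, this holds exactly when $\alpha$ does not take both signs on $H$.

Let $\varsigma$ be the shear of $k$, and put
\begin{equation}
W=\varsigma_{ab}\varsigma^{ab}+R_{\mu\nu}k^\mu k^\nu\geq0 .
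\end{equation}
Refs.~\cite{BE2,SW} control the sign of $\alpha$ by assuming global hyperbolicity and the following conditions.
\begin{itemize}
\item[(a)] $W>0$ at every point of $H$.
\item[(b)] The set $\{\alpha=0\}$ is the boundary of both $\{\alpha>0\}$ and $\{\alpha<0\}$.
\item[(c)] Each component of $\{\alpha\neq0\}$ is entirely timelike or contains a complete leaf.
\item[(d)] Each leaf splits a Cauchy surface.
\end{itemize}
In four-dimensional vacuum, (a) says that the shear never vanishes. Its positive eigendirection is then a line field on the leaf, and a two-sphere admits no line field. This is why the existing theorems do not reach such screens.

Our result uses three definitions. A leaf is \textit{stationary} if $\alpha$ vanishes identically on it. A spacelike point $p\in H$ is \textit{anchored} if the component of $\{q\in H:\alpha(p)\alpha(q)\geq0\}$ containing $p$ contains a complete nonstationary leaf. Condition (c) implies that all spacelike points are anchored.

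For the third definition, let $N_r$ be the null hypersurface generated from $\sigma_r$ by the geodesics $\exp(tk)$. A \textit{Kundt slab} is an open interval $J\subset I$ with two properties:
\begin{itemize}
\item $\alpha$ has no zero on $\sigma_r$ for $r\in J$.
\item There is a fixed range $0\leq t\leq\delta$ or $-\delta\leq t\leq0$, with $\delta>0$, on which every $N_r$ with $r\in J$ has zero expansion.
\end{itemize}
Since $\alpha\neq0$, these non-expanding horizons locally foliate an open region of spacetime, which therefore belongs to Kundt's class. The Raychaudhuri equation gives $W\equiv0$ on every leaf of a slab. A single point with $W>0$ on each nonstationary leaf is thus more than enough to exclude slabs.

We prove that \textit{a screen without Kundt slabs obeys the subregion area law if and only if its spacelike points are anchored} (Theorem \ref{law}). If $R_{\mu\nu}=\lambda g_{\mu\nu}$, with $D=4$ or $\lambda\leq0$, a slab can occur only when $\lambda=0$ and $\Sigma$ admits a Ricci-flat metric (Theorem \ref{vacuum}). In particular, four-dimensional vacuum screens with spherical leaves need no genericity assumption at all.

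\subsubsection{Relation to Earlier Area Laws}

The area laws for trapping and dynamical horizons \cite{Hayward,AK} fix the sign of $\alpha$ by assuming a stability property or a signature. Similarly, the monotonicity theorem for screen entanglement entropy in \cite{NSSW} concerns spacelike screens. The generalized screens of Nomura and Remmen \cite{NR} are built from a screen obeying (a)--(d).

Senovilla \cite{Sen1,Sen2} allows screens with non-expanding portions. His area law is stated along ``external'' directions, which amounts to prescribing the sign of $\alpha$. He also singles out spacetimes foliated by non-expanding horizons as the exceptional case in his study of area bounds. Pook-Kolb \textit{et al.}\ \cite{PK1,PK2} found horizons with non-monotonic area in simulated mergers and compared them with the hypotheses of \cite{BE2}. They noted that the proof in \cite{BE2} is an application of the maximum principle.

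We use two established tools: the stability operator of Andersson, Mars, and Simon \cite{AMS}, and the comparison of a marginal surface with a null hypersurface that touches it \cite{Galloway,AG,BE2}. The new steps are to follow the maximum on each leaf of the angle of $h$, and to prove a rigidity statement at the stationary leaves, where the usual comparison gives no contradiction. The vacuum result also relies on the rigidity theorem of Dunajski and Lucietti \cite{DL}.

\subsection{Proof of the Sharp Area Law}

On a surface with $\theta^k=0$, the variation of $\theta^k$ along $fk$ is $-Wf$. Its variation along $fl$ has the form
\begin{equation}
Pf=\Delta f+Y^a\cD_af+Zf ,
\end{equation}
where $\cD$ and $\Delta$ are the connection and Laplacian of the surface, and $Y$ and $Z$ are smooth (Lemma 3.1 of \cite{AMS}). Since $\theta^k$ vanishes on every leaf,
\begin{equation}
\label{marginal}
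P\alpha=W\beta .
\end{equation}

We need two facts about operators $\cL=a^{ij}\partial_i\partial_j+b^i\partial_i+c$ with smooth coefficients and positive definite $a^{ij}$.
\begin{itemize}
\item \textit{Strong maximum principle} \cite{GT}. If $z\geq0$ and $\cL z\leq0$ on a connected open set, and $z$ has a zero there, then $z\equiv0$ there. The sign of $c$ is irrelevant.
\item \textit{Principal eigenvalue} (Lemma 4.1 of \cite{AMS}). On $\Sigma$, the operator $-\cL$ has a real eigenvalue $\mu$ that is at most the real part of any other eigenvalue. Its eigenspace is spanned by a positive function.
\end{itemize}

Because $h$ never vanishes, we can write
\begin{equation}
\alpha=\rho\cos\psi,\qquad \beta=-\rho\sin\psi,\qquad\rho>0 .
\end{equation}
The angle $\psi$ is defined modulo $2\pi$, and reversing $r$ shifts it by $\pi$. We say that $\psi$ \textit{lifts} if it can be chosen as a continuous real function on $H$. This is automatic when $\Sigma$ is simply connected. It also holds whenever $\psi$ omits a value on some leaf, since $H$ deformation retracts onto that leaf. When $\psi$ lifts, we define the continuous function
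\begin{equation}
m(r)=\max_{\sigma_r}\psi .
\end{equation}

\begin{lemma}
\label{angle}
Suppose $\psi$ lifts. Then $m(r)\in\frac\pi2+\pi\mathbb{Z}$ if and only if $\sigma_r$ is stationary. In that case $\psi$ is constant on $\sigma_r$.
\end{lemma}
\begin{proof}
On a stationary leaf $\psi$ takes values in the discrete set $\frac\pi2+\pi\mathbb{Z}$, so it is constant.

For the converse, we may reverse $r$ and shift $\psi$ by a multiple of $2\pi$ to arrange $m(r)=\pi/2$. Let $p\in\sigma_r$ satisfy $\psi(p)=\pi/2$. Near $p$ in the leaf we have $0<\psi\leq\pi/2$, so $\alpha\geq0$ and $\beta<0$. Equation \ref{marginal} gives $P\alpha\leq0$ there. Since $\alpha(p)=0$, the strong maximum principle shows that $\alpha=0$ near $p$. The set $\{\psi=\pi/2\}$ is therefore open and closed in $\sigma_r$, so it is the whole leaf.
\end{proof}

Thus $m$ can cross a level in $\frac\pi2+\pi\mathbb{Z}$ only at stationary leaves. To study such a crossing we compare the leaves on either side of it.

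Let $[b,c]\subset I$, possibly with $b=c$, consist of stationary leaves on which $\beta>0$. There $h=\beta k$, so these leaves are cross-sections of the single null hypersurface $N_b$. Choose coordinates $(v,x)$ on $N_b$ such that $x\in\Sigma$ labels the generators, $v$ increases to the future, and $\sigma_r=\{v=r\}$ for $r\in[b,c]$. We let $v$ range slightly beyond $[b,c]$. Extend $l$ as the second null normal of the surfaces of constant $v$, and let $u$ be the affine parameter along the geodesics it generates.

For small $u$, the map from $(u,v,x)$ to spacetime is a local diffeomorphism. We pull back the metric and work on its domain, to which the nearby part of $H$ lifts. Self-intersections then play no role.

On a sufficiently small open interval $I_0\supset[b,c]$, the following statements hold.
\begin{itemize}
\item Each $\sigma_r$ is a graph $u=U_r(x)$, $v=V_r(x)$, and $\partial_rV_r>0$.
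\item Over a fixed range of $v$ containing all these leaves, each $N_s$ is a graph $u=w_s(v,x)$. The function $w_s$ depends smoothly on $s$ and vanishes for $s\in[b,c]$.
\item The function $v-V_s(x)$ increases to the future along the generators of $N_s$, and $d(u-w_s)(l)>0$ on $\sigma_s$.
\end{itemize}
Indeed, they hold for parameters in $[b,c]$, and they persist nearby by compactness and the smooth dependence of geodesics on initial data.

For $s<r$ in $I_0$, define
\begin{equation}
\label{Fdef}
F(s,r)=\max_{x\in\Sigma}\frac{U_r(x)-w_s(V_r(x),x)}{r-s} .
\end{equation}
The numerator is smooth and vanishes at $r=s$, so $F$ extends continuously to $s=r$. The form $d(u-w_s)$ annihilates $k$ and the tangent space of $\sigma_s$. The $r$-derivative of the numerator at $r=s$ is therefore $\alpha\,d(u-w_s)(l)$, and
\begin{equation}
\label{diag}
\operatorname{sign}F(s,s)=\operatorname{sign}\max_{\sigma_s}\alpha .
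\end{equation}
We call two distinct leaves \textit{linked} if their parameters $s<r$ satisfy $F(s,r)=0$.

\begin{lemma}
\label{link}
If $\sigma_s$ and $\sigma_r$ are linked, then $\sigma_r$ is a cross-section of $N_s$, and the expansion of $N_s=N_r$ vanishes between the two leaves.
\end{lemma}
\begin{proof}
Consider graphs $u=y(x)$ in the hypersurface $\{v=V_r(x)\}$. They are spacelike when $y$ is small in $C^1$. Let $\Theta[y]$ be the expansion of such a graph along the null normal close to $k$, scaled to have inner product $-1$ with $\partial_u$. In local coordinates,
\[
\Theta[y]=\gamma^{ij}(x,y,\partial y)\,\partial_i\partial_jy+E(x,y,\partial y),
\]
where $\gamma_{ij}$ is the induced metric and $E$ is smooth. Hence
\begin{equation}
\label{difference}
\Theta[y_1]-\Theta[y_0]=\cL(y_1-y_0),
\end{equation}
where the elliptic operator $\cL$ is the average of the linearizations of $\Theta$ along the segment from $y_0$ to $y_1$.

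Take $y_0=U_r$ and $y_1(x)=w_s(V_r(x),x)$. The first graph is $\sigma_r$, so $\Theta[y_0]=0$. The second is a cross-section of $N_s$, which lies to the future of $\sigma_s$ because $V_r>V_s$. The expansion of $N_s$ vanishes on $\sigma_s$ and is nonincreasing by the Raychaudhuri equation. Thus $\Theta[y_1]\leq0$.

The condition $F(s,r)=0$ says that $y_1-y_0$ is nonnegative and has a zero. By equation \ref{difference} and the strong maximum principle, $y_1=y_0$. So $\sigma_r$ is a cross-section of $N_s$. The expansion is nonincreasing and vanishes on both leaves, so it vanishes between them.
\end{proof}

We can now show that the direction of a screen is conserved.

\begin{theorem}
\label{arrow}
Let $H$ be a screen without Kundt slabs on which $\psi$ lifts. After possibly reversing $r$ and shifting $\psi$ by a multiple of $2\pi$,
\begin{equation}
\label{band}
-\frac\pi2\leq m(r)\leq\frac\pi2\qquad\text{for all }r\in I .
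\end{equation}
Both inequalities are strict on nonstationary leaves.
\end{theorem}
\begin{proof}
By Lemma \ref{angle}, it suffices to show that $m$ cannot take values on both sides of a level in $\frac\pi2+\pi\mathbb{Z}$. Suppose that it does.

\textit{Step 1: locating the crossing.} We may take the level to be $-\pi/2$. Reversing both $r$ and the time orientation changes the signs of $h$, $k$, and $l$, and leaves $\psi$ unchanged. We may therefore also assume that $m(r_-)<-\pi/2<m(r_+)$ with $r_-<r_+$. Put
\begin{align*}
c&=\inf\{r>r_-:m(r)>-\pi/2\},\\
b&=\sup\{r<c:m(r)<-\pi/2\}.
\end{align*}
Then $m=-\pi/2$ on $[b,c]$. By Lemma \ref{angle}, these leaves are stationary and have $\beta>0$, so the construction above applies.

Shrink $I_0$ until $-\pi<\psi<0$ on all its leaves. There $m+\pi/2$ has the sign of $\max\alpha$. By equation \ref{diag}, the open sets
\begin{align*}
I_-&=\{s\in I_0:s<b,\ F(s,s)<0\},\\
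I_+&=\{r\in I_0:r>c,\ F(r,r)>0\}
\end{align*}
accumulate at $b$ and at $c$, respectively.

\textit{Step 2: an interval of linked leaves gives a slab.} Let $J\subset I_0$ be an open interval on whose leaves $\alpha$ has no zero. Suppose that every leaf of $J$ is linked to a later leaf, or that every leaf of $J$ is linked to an earlier leaf. By equation \ref{diag}, $F$ is nonzero on the diagonal over $J$. So for leaves in a compact subinterval of $J$, the parameter distance to a linked leaf has a positive lower bound. Since $\partial_rV_r>0$, the affine distance along the generators also has a positive lower bound. By Lemma \ref{link}, the interior of the subinterval is a Kundt slab. Hence no such $J$ exists.

\textit{Step 3: the leaves before the crossing.} We have $\alpha<0$ on the leaves of $I_-$. By Step 2, there are $s_j\in I_-$ with $s_j\to b$ whose leaves are linked to no later leaf. The function $F(s_j,\cdot)$ starts negative and never vanishes, so
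\begin{equation}
\label{barrier}
F(s_j,r)<0\qquad\text{for all }r\in I_0,\ r\geq s_j .
\end{equation}
Taking $r=c$ shows that $z_j(x)=w_{s_j}(c,x)$ is positive. The graph of $z_j$ in $\{v=c\}$ is a cross-section of $N_{s_j}$ to the future of $\sigma_{s_j}$. Equation \ref{difference}, with $y_0=0$ and $y_1=z_j$, gives elliptic operators $\cL_j$ such that
\begin{equation}
\label{super}
z_j>0,\qquad \cL_jz_j\leq0 .
\end{equation}
Because $z_j\to0$ in $C^2$, the coefficients of $\cL_j$ converge uniformly to those of the linearization of $\Theta$ at $\sigma_c$. Since $\partial_u=l$ on $\sigma_c$, this linearization is the operator $P$ of that leaf, which we call $P_c$.

\textit{Step 4: the leaves after the crossing.} Let $r\in I_+$. By equation \ref{barrier}, $F(s_1,r)<0<F(r,r)$, so $\sigma_r$ is linked to an earlier leaf. Lemma \ref{link} and the Raychaudhuri equation give $W=0$ on $\sigma_r$, and hence $P\alpha=0$ there. Moreover, $\alpha$ has a zero on $\sigma_r$, since otherwise a neighborhood of $r$ in $I_+$ would violate Step 2. It does not vanish identically, because $F(r,r)>0$.

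Choose $r_j\in I_+$ with $r_j\to c$, and rescale $\alpha|_{\sigma_{r_j}}$ to have supremum norm one. By the Schauder estimates \cite{GT}, a subsequence converges in $C^2(\Sigma)$ to a function $f\not\equiv0$ that satisfies $P_cf=0$ and has a zero. Thus $0$ is an eigenvalue of $-P_c$, but it is not the principal one. The principal eigenvalue $\mu$ is therefore negative, and its eigenfunction $\phi>0$ satisfies $P_c\phi=-\mu\phi>0$.

\textit{Step 5: the contradiction.} For large $j$ we have $\cL_j\phi>0$. Fix such a $j$ and let $\epsilon=\min(z_j/\phi)>0$. The function $z_j-\epsilon\phi$ is nonnegative and has a zero, and at that zero $\cL_j(z_j-\epsilon\phi)\geq0$. But equation \ref{super} gives $\cL_j(z_j-\epsilon\phi)<0$ everywhere.
\end{proof}

Theorem \ref{arrow} uses nothing resembling condition (c). In the orientation it selects, every nonstationary leaf contains a region on which $\alpha>0$. The area law can therefore fail only through a disagreement within a single leaf.

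\begin{theorem}
\label{law}
For a screen without Kundt slabs, the following are equivalent.
\begin{itemize}
\item[(i)] The subregion area law holds.
\item[(ii)] There is no single leaf on which $\alpha$ takes both signs.
\item[(iii)] Every spacelike point is anchored.
\end{itemize}
Suppose they hold, and orient $r$ so that areas are nondecreasing. Then $d\norm{A_r}/dr>0$ whenever $A_r$ contains a point with $W>0$. The same is true for every region of a nonstationary leaf that has no timelike point.
\end{theorem}
\begin{proof}
Equation \ref{rate} shows that (i) implies (ii). If (ii) holds, each spacelike point is anchored by its own leaf, which gives (iii).

Assume (iii). If $H$ has a spacelike point, then $\alpha$ does not take both signs on the leaf that anchors it. If $H$ has none, then $\psi$ omits all spacelike directions. In either case $\psi$ omits a value on some leaf, so it lifts. By Theorem \ref{arrow} we may assume equation \ref{band}.

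Suppose that $\psi<-\pi/2$ somewhere. On the same leaf $\psi$ also takes the value $m\geq-\pi/2$, so the leaf contains a point $p$ with $-\pi<\psi(p)<-\pi/2$. There $\alpha<0<\beta$, so $p$ is spacelike. Let $C$ be the component of $\{\alpha\leq0\}$ containing $p$. The set $\psi(C)$ is connected and the cosine is nonpositive on it, so
\[
\psi(C)\subset[-3\pi/2,\,-\pi/2].
\]
Any complete leaf in $C$ thus has $m\leq-\pi/2$, and is stationary by Theorem \ref{arrow}. This contradicts (iii). We conclude that $|\psi|\leq\pi/2$, so $\alpha\geq0$ on all of $H$. This proves (i).

It remains to prove strictness. If $d\norm{A_r}/dr=0$, then $\alpha=0$ on the open set $A_r$. There $\beta\neq0$, so equation \ref{marginal} gives $W=0$ throughout $A_r$. Finally, a nonstationary leaf has $|m|<\pi/2$. If it has no timelike point, then $\psi$ omits $(-\pi/2,0)$ on it. By connectedness $0\leq\psi<\pi/2$ on the leaf, so $\alpha$ has no zero there.
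\end{proof}

Condition (a) excludes slabs and gives strictness, while (c) implies (iii). Theorem \ref{law} therefore contains the area laws of \cite{BE2,SW}.

There is also a criterion that involves only the signature. If $\alpha$ takes both signs on a leaf, the directions of $h$ on that leaf fill an arc around $k$ or $-k$. The leaf then has both spacelike and timelike points. So a screen without slabs obeys the area law whenever no leaf has points of both kinds, however often the signature changes from leaf to leaf.

\subsection{Exclusion of Kundt Slabs in Vacuum}

It is known that a vacuum foliation by non-expanding horizons forces the cross-sections to satisfy the extremal horizon equation \cite{PLJ,LSW},
\begin{equation}
\label{horizon}
\mathcal{R}_{ab}=\tfrac12X_aX_b-\cD_{(a}X_{b)}+\lambda\gamma_{ab}.
\end{equation}
Here $\gamma$ is the induced metric, $\mathcal{R}_{ab}$ is its Ricci tensor, and $X$ is a one-form. The area of an extremal horizon is tied to its angular momentum \cite{HSS}. We will see that angular momentum is conserved from one horizon of the foliation to the next, which conflicts with $\theta^l\neq0$.

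We use the following results from Section 2 of \cite{DL}. For any solution of equation \ref{horizon} on a closed oriented manifold, there is a function $\Gamma>0$ such that
\begin{equation}
\label{killing}
K_a=\Gamma X_a+\cD_a\Gamma\quad\text{satisfies}\quad\cD_{(a}K_{b)}=0 .
\end{equation}
The field $K$ may vanish. If $\lambda\leq0$ or the manifold is two-dimensional, then $K^a\cD_a\Gamma=0$ and
\begin{equation}
\label{Qdef}
Q=\lambda\Gamma+\tfrac12\Delta\Gamma-\frac{|K|^2}{2\Gamma}
\end{equation}
is constant. Finally, every solution on the two-sphere is an extremal Kerr horizon with cosmological constant $\lambda$.

\begin{theorem}
\label{vacuum}
Let $R_{\mu\nu}=\lambda g_{\mu\nu}$ near a screen $H$, and suppose that $D=4$ or $\lambda\leq0$. If $H$ has a Kundt slab, then $\lambda=0$ and $\Sigma$ admits a Ricci-flat metric.
\end{theorem}
\begin{proof}
Passing to a double cover, we may assume that $\Sigma$ is oriented. Shrink $J$ and $\delta$ so that $(r,t,x)$ are coordinates on the region swept out by the $N_r$, so that this region is vacuum, and so that the surfaces of constant $r$ and $t$ have $\theta^l\neq0$. Let $u=\pm r$ increase to the future, and rescale the generators so that $k=-\nabla u$.

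Fix one of these surfaces in the interior of the region, and let $L$ be the null hypersurface generated by its other null normal. The cross-sections $C_u$ of $L$ at nearby constant $u$ also have $\theta^l\neq0$. Normalize the generator $l$ of $L$ by $du(l)=1$, and write a dot for the Lie derivative along $l$.

We first recall why each $C_u$ obeys equation \ref{horizon}. The expansion of $k$ vanishes, so by the Raychaudhuri equation its shear does too. The symmetric tensor $\nabla_\mu k_\nu$ thus vanishes on pairs of vectors orthogonal to $k$. Hence $\nabla_\mu k_\nu=X_{(\mu}k_{\nu)}$ for some $X$, and $X\cdot k=0$ because $k$ is null. For $a,b$ tangent to $C_u$, the Ricci identity gives
\[
R_{a\mu b\nu}\,l^\mu k^\nu=\tfrac14X_aX_b-\tfrac12\cD_aX_b .
\]
The second fundamental form of $C_u$ is proportional to $k$, so it drops out of the Gauss equation. That equation reads $\mathcal{R}_{ab}=R_{ab}+2R_{(a|\mu|b)\nu}l^\mu k^\nu$, which is equation \ref{horizon}.

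Put $q_{ab}=\dot\gamma_{ab}$, with trace $q=2\theta^l$. The trace of equation \ref{horizon} holds for every $u$. Its derivative is
\begin{multline*}
-\mathcal{R}^{ab}q_{ab}+\cD^a\cD^bq_{ab}-\Delta q
=X^a\dot X_a-\tfrac12q_{ab}X^aX^b\\
-\cD^a\big(\dot X_a-q_{ab}X^b\big)-\tfrac12X^a\cD_aq .
\end{multline*}
Fix $u$, and take $\Gamma$ and $K$ on $C_u$ as in equation \ref{killing}. Equations \ref{horizon} and \ref{killing} give $\cD^a(\Gamma X_a)=-\Delta\Gamma$ and
\[
\Gamma\mathcal{R}_{ab}-\cD_a\cD_b\Gamma
=\tfrac12\Gamma X_aX_b+X_{(a}\cD_{b)}\Gamma+\lambda\Gamma\gamma_{ab}.
\]
Multiply the differentiated equation by $\Gamma$ and integrate by parts. The terms containing $q_{ab}X^aX^b$ and $q_{ab}X^a\cD^b\Gamma$ cancel, leaving
\begin{equation}
\label{firstlaw}
\int_{C_u}K^a\dot X_a=-\int_{C_u}q\left(\lambda\Gamma+\tfrac12\Delta\Gamma\right).
\end{equation}

Next we use the Damour equation on $L$ \cite{GJ}. It is a contracted Codazzi equation and has the same form in every dimension. Since $X_a=2k\cdot\nabla_al$ and $R_{\mu a}l^\mu=0$, it reads
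\[
\dot X_a+\tfrac12qX_a=\cD^bq_{ab}-\cD_a(2\kappa+q),
\]
where $\nabla_ll=\kappa l$. The right side integrates to zero against the Killing field $K$. Also $K\cdot X=|K|^2/\Gamma$, so
\begin{equation}
\label{conserve}
\int_{C_u}K^a\dot X_a=-\int_{C_u}q\,\frac{|K|^2}{2\Gamma}.
\end{equation}
Equations \ref{firstlaw} and \ref{conserve} give $Q\int_{C_u}\theta^l=0$. Since $\theta^l$ has one sign, $Q=0$ on every $C_u$.

If $\lambda\leq0$, integrating equation \ref{Qdef} shows that $\lambda=0$ and $K=0$. Then $\Gamma$ is harmonic and hence constant, so $X=0$ and $\gamma$ is Ricci-flat. This conclusion descends from the double cover.

If $D=4$ and $\lambda>0$, the integrated trace of equation \ref{horizon} and the Gauss-Bonnet theorem show that $C_u$ is a sphere. It is therefore an extremal Kerr-de Sitter horizon \cite{KL}. In terms of the horizon radius $r_0$, the rotation parameter $a$, and $z=\cos\vartheta$, we can take $\Gamma=r_0^2+a^2z^2$. The area form is a constant multiple of $dz\wedge d\varphi$, the field $K$ is a multiple of $\partial_\varphi$, and
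\[
\gamma^{zz}=\frac{(1-z^2)(1+\lambda a^2z^2/3)}{\Gamma},\qquad
\lambda a^2=\frac{3\xi(1-\xi)}{3+\xi},
\]
where $\xi=\lambda r_0^2$. Evaluating equation \ref{Qdef} at $z=1$ gives
\[
Q=\frac{\xi^2+6\xi-3}{3+\xi}.
\]
So $Q=0$ forces $\xi=2\sqrt3-3$, and all the $C_u$ are isometric. Their areas are strictly monotonic in $u$, which is a contradiction.
\end{proof}

For $D=4$, a Ricci-flat $\Sigma$ has zero Euler characteristic. Theorem \ref{law} therefore applies to every four-dimensional vacuum screen whose leaves have any other topology. We have not settled whether vacuum slabs exist when $D>4$ and $\lambda>0$.

\subsection{Necessity of the Hypotheses}

\subsubsection{Kundt Slabs}

Let $\gamma_0$ be a metric on $\Sigma$ with nonnegative Ricci curvature, and consider
\begin{equation}
ds^2=-2\,du\,dv+u^2\gamma_0,\qquad u>0 .
\end{equation}
The warping function $u$ has null gradient and vanishing Hessian in the $(u,v)$ plane. The spacetime Ricci tensor thus equals that of $\gamma_0$, and the null curvature condition holds. With $k=\partial_v$ and $l=\partial_u$, every surface of constant $u$ and $v$ has $\theta^k=0$ and $\theta^l=(D-2)/u$.

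The curve $(u,v)=(1+r^2,r)$ therefore defines a past screen with $\alpha=2r$ and $\beta=1$. It satisfies (ii) and (iii), yet every region has a strict minimum of area at $r=0$. So slabs must be excluded in Theorems \ref{arrow} and \ref{law}, even for spherical leaves. If $\gamma_0$ is Ricci-flat the spacetime is vacuum, so every topology left open by Theorem \ref{vacuum} does give an exception.

\subsubsection{Anchoring}

Conditions (a), (b), and (d) do not imply anchoring, and without anchoring even the total area need not be monotonic. Consider the globally hyperbolic radiation universe
\begin{equation}
ds^2=\eta^2(-d\eta^2+d\mathbf{x}^2),\qquad\eta>0,\quad\mathbf{x}\in\mathbb{R}^3,
\end{equation}
in which $R_{\mu\nu}k^\mu k^\nu>0$ for every null $k$.

Let $p(\mathbf{n})$ be a smooth function on the unit sphere, close to the constant $2$. In this example $\cD$ and $\Delta$ refer to the unit sphere. Define a hypersurface by
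\[
\mathbf{x}=(p-\eta)\,\mathbf{n}+\cD p .
\]
On it $d\mathbf{x}=-\mathbf{n}\,d\eta+B\,d\mathbf{n}$, where $B=\cD^2p+(p-\eta)\mathbf{1}$. Near $\eta=1$ the hypersurface is thus null, with generator $\partial_\eta-\mathbf{n}$ and area element $\eta^2\det B$. Its expansion vanishes where
\begin{equation}
\label{frw}
2/\eta=\operatorname{tr}B^{-1}.
\end{equation}
For $p=2$ the solution is the unit sphere at $\eta=1$, which has $\theta^l>0$. There the $\eta$-derivative of $2/\eta-\operatorname{tr}B^{-1}$ is $-4$. By the implicit function theorem, each nearby $p$ determines a marginally anti-trapped sphere $\eta=\tau(\mathbf{n})$.

Let $\sigma_r$ be the sphere determined by
\[
p_r=2+rf+\nu r^2,
\]
where $f$ is a function and $\nu$ is a constant. The inner product of the velocity of $\sigma_r$ with $\partial_\eta-\mathbf{n}$ is $-\eta^2\partial_rp_r$, so $\alpha$ is a positive multiple of $\partial_rp_r$. Linearizing equation \ref{frw} at $r=0$ gives $\partial_r\tau=f/2+\Delta f/4$. With $k=(\partial_\eta-\mathbf{n})/\sqrt2$ and $l=(\partial_\eta+\mathbf{n})/\sqrt2$, we find on $\sigma_0$
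\begin{equation}
\alpha=\frac{f}{\sqrt2},\qquad\beta=\frac{\Delta f}{2\sqrt2}.
\end{equation}
If $f$ and $\Delta f$ have no common zero, the $\sigma_r$ with small $|r|$ foliate an embedded past screen. It satisfies (a). It also satisfies (d), since each leaf splits a small deformation of the slice $\eta=1$.

Let $z$ be a Cartesian component of $\mathbf{n}$. First take $f=1+z$ and $\nu=-1/2$. Then $\Delta f=2$ at the only zero of $f$, and $\alpha$ has the sign of $1+z-r$. The area of every region increases for $r<0$, but a shrinking cap appears for $r>0$. So the law does not propagate from good initial leaves.

Now take $f=z+(3z^2-1)/4$. Then $\Delta f+6f=4z$, and $f\neq0$ at $z=0$, so $f$ and $\Delta f$ have no common zero. The zeros of $f$ are simple, so (b) holds for small $|r|$. Since $f$ has zero mean, equation \ref{rate} gives $d\norm{\sigma_r}/dr=0$ at $r=0$. A constant $p$ gives a sphere of area $4\pi(p/2)^4$, whose derivative at $p=2$ is $8\pi$. By the chain rule,
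\[
\frac{d^2}{dr^2}\Big|_{r=0}\norm{\sigma_r}=a_0+16\pi\nu ,
\]
where $a_0$ does not depend on $\nu$. For large $\nu$ the total area has a strict local minimum at $r=0$. This screen satisfies every assumption of \cite{BE2,SW} except (c), and it violates both of their area laws.

\end{document}
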